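# On the eigenvalues of high-dimensional sample autocovariance matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** The eigenvalues of a lagged sample autocovariance matrix are a basic summary of serial dependence in a vector time series. The matrix is not Hermitian. When the dimension $p$ is proportional to the sample size $T$, its limiting eigenvalue distribution has so far been derived only for spherical white noise with four moments and for Gaussian processes. We establish the limit for causal linear processes whose innovations have only a finite variance. The innovations may be real or complex, and may be discrete. For white noise with a general cross-sectional covariance matrix, the limit is an explicit rotation invariant law. We then show that the spectral radius converges to the outer radius of this law if and only if the standardized innovation $\xi$ satisfies $t^{8/3}\,\mathbb P(|\xi|>t)\to0$. Under the same condition the limiting radius is consistently estimated from the sample covariance matrix.

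## 1. Introduction

Lagged sample autocovariance matrices underlie much of vector time series analysis, including portmanteau tests, Yule–Walker equations and factor modeling. When $p$ is comparable to $T$ they are far from their population counterparts, so their spectra have to be interpreted through random matrix theory. For Hermitian functions of these matrices the theory is well developed. Jin et al. (2014) and Liu, Aue and Paul (2015) studied symmetrized autocovariances. Li, Pan and Yao (2015) and Wang and Yao (2016) studied singular values, and Bhattacharjee and Bose (2016) treated general symmetric polynomials.

Much less is known about the complex eigenvalues of the matrix itself. Nowak and Tarnowski (2017) derived their distribution for spherical white noise by a free probability calculation. Bose and Hachem (2020) gave a proof for a version of the matrix in which time is wrapped around, assuming i.i.d. complex entries with four moments. Yao and Yuan (2022) treated the ordinary version in the same model, and allowed certain growing lags. For serially dependent data, the only result we know is that of Bose and Hachem (2021), which requires a Gaussian process.

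For a square matrix with i.i.d. entries, in contrast, a finite variance is enough both for the circular law (Tao and Vu, 2010) and for convergence of the spectral radius (Bordenave, Chafaï and García-Zelada, 2022). To our knowledge, the corresponding two questions for autocovariance matrices have remained open. Is the eigenvalue distribution universal under a finite variance? And exactly when are there no eigenvalues beyond its outer radius?

A heuristic example shows why the second question is delicate. Suppose that one coordinate of a white noise observation $x_u$ has a large size $\ell\gg\sqrt T$. The lag one matrix contains the term $(x_{u+1}x_u^*+x_ux_{u-1}^*)/T$. Its norm is of order $\ell T^{-1/2}$, but its eigenvalues are of order $\ell T^{-3/4}$. For Student innovations with three degrees of freedom, the largest observation makes these orders $T^{1/6}$ and $T^{-1/12}$. Thus methods based on operator norms, such as strong asymptotic freeness (Belinschi and Capitaine, 2017), break down while the eigenvalues are still unaffected.

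This paper answers both questions. A finite variance suffices for the eigenvalue distribution, and the exact condition for the spectral radius is a tail condition with exponent $8/3$.

Our treatment of the spectral radius has a parallel in an idea of Li, Lam, Yao and Yao (2018). They center $\mathrm{Tr}(\widehat\Sigma_\tau^*\widehat\Sigma_\tau)$ by a squared sample trace, which offsets the terms with coinciding time indices. The fourth moment of the innovations then disappears from the limiting variance. The coefficients of the characteristic polynomial of $\widehat\Sigma_\tau$ are corrected traces of the same kind, the second being proportional to $\mathrm{Tr}(\widehat\Sigma_\tau^2)-\mathrm{Tr}^2(\widehat\Sigma_\tau)$. We exploit this cancellation at all orders at once. We then pass from coefficients to eigenvalues by the method of Bordenave, Chafaï and García-Zelada (2022).

For the eigenvalue distribution we reveal the observations in time order and follow a truncated product of singular values. This device is due to Sah, Sahasrabudhe and Sawhney (2025), for matrices with independent entries. Here each observation supplies both a row and a column, which we handle by a quantitative form of a rank argument of Costello, Tao and Vu (2006). Because of the lag, only linear forms in the newest innovation have to be controlled.

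Section 2 states the results and Section 3 proves them. Technical lemmas and the estimate on small singular values are given in two appendices.

## 2. Eigenvalues of the sample autocovariance matrix

We observe $x_1,\dots,x_T$ from the $p$-dimensional linear process
$$x_t=\sum_{l\ge0}A_lz_{t-l},\qquad z_t=(z_{it})_{1\le i\le p}.$$
For a fixed lag $\tau\ge1$ let
$$\widehat\Sigma_\tau=\frac1T\sum_{t=\tau+1}^Tx_tx_{t-\tau}^*,$$
and define $\widehat\Sigma_0$ by the same formula. We write $\|M\|$, $\|M\|_F$ and $\rho(M)$ for the operator norm, Frobenius norm and spectral radius of a matrix. Its singular values are $\sigma_1(M)\ge\sigma_2(M)\ge\cdots$.

### 2.1. High dimensional asymptotics

The following conditions are in force throughout.

1. The $z_{it}$ are independent copies of a fixed real or complex variable $\xi$ with $\mathbb E\xi=0$ and $\mathbb E|\xi|^2=1$.
2. $A_l=A_0B_l$, where $B_0=I_p$, $\sup_p\|A_0\|<\infty$ and $\sum_l\sup_p\|B_l\|<\infty$.
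3. The normalized trace $p^{-1}\mathrm{Tr}$ of every monomial in the $A_l$ and $A_l^*$ converges, and $\lim p^{-1}\mathrm{Tr}(A_0A_0^*)>0$.
4. $p=p(T)$ and $p/T\to c\in(0,\infty)$ as $T\to\infty$.

Condition 2 holds whenever $\sum_l\sup_p\|A_l\|<\infty$ and $\|A_0^{-1}\|$ is bounded. It also holds for white noise with any bounded covariance matrix, singular or not. The coefficient matrices need not commute.

To describe the limit, let $P$ be the $T\times T$ cyclic shift, with $P_{t-1,t}=1$. The block diagonal matrices $A_l\oplus0$, $I_p\oplus0$ and $0\oplus P$ of order $p+T$ converge in $*$-distribution to operators $\mathsf a_l$, $\mathsf e$ and $\mathsf u$ in a tracial von Neumann algebra. Let $\mathsf s$ be a standard semicircular element free from them, and put
$$\mathsf x=\sqrt{1+c}\,\sum_{l\ge0}\mathsf a_l\,\mathsf s\,(1-\mathsf e)\,\mathsf u^l,\qquad \mathsf y_\tau=\mathsf x\,(\mathsf u^*)^\tau\,\mathsf x^*.$$
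We regard $\mathsf y_\tau$ as an element of the algebra compressed by $\mathsf e$, with normalized trace. Let $\nu_\lambda$ be the spectral distribution of $|\lambda-\mathsf y_\tau|$. The Brown measure of $\mathsf y_\tau$ (Brown, 1986) is the unique compactly supported probability measure $\mu_\tau$ with
$$\int\log|\lambda-\zeta|\,\mu_\tau(d\zeta)=\int\log s\;\nu_\lambda(ds),\qquad\lambda\in\mathbb C.\tag{2.1}$$
It does not depend on the law of $\xi$.

**Theorem 2.1.** *Under Conditions 1–4, the empirical distribution of the eigenvalues of $\widehat\Sigma_\tau$ converges weakly in probability to $\mu_\tau$.*

The proof is in Section 3.1. Growing lags and the wrapped version of the matrix are not considered in this paper.

### 2.2. The eigenvalue distribution under white noise

Now let $x_t=A_0z_t$ and $\Sigma_0=A_0A_0^*$. Let $H$ be the limiting spectral distribution of $\Sigma_0$, and put
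$$s_k=\lim\frac1p\mathrm{Tr}(\Sigma_0^k),\qquad r=\sqrt{cs_2+c^2s_1^2}.$$
With $X=(x_1,\dots,x_T)$, the matrix $W=X^*X/T$ has a limiting spectral distribution $\underline F$. This is the companion Marčenko–Pastur law, whose Stieltjes transform $\underline m$ solves $\zeta=-1/\underline m+c\int t(1+t\underline m)^{-1}dH(t)$. It has mean $cs_1$ and variance $cs_2>0$. Define
$$g(v)=\int\frac{x^2}{v+x^2}\,d\underline F(x),\qquad v>0.$$

**Corollary 2.1.** *For white noise, $\mu_\tau$ is rotation invariant and does not depend on $\tau$. It is determined by*
$$\mu_\tau\Big\{\zeta:\ |\zeta|^2>\frac{v\,g(v)}{1-g(v)}\Big\}=\frac{g(v)}c,\qquad v>0,$$
*with the remaining mass at the origin. The outer radius of its support is $r$.*

For $\Sigma_0=I_p$ we recover the known radius $\sqrt{c(1+c)}$.

### 2.3. The spectral radius

Corollary 2.1 leaves room for $o(p)$ eigenvalues outside the disc of radius $r$. Whether they stay close to the disc is decided by the condition
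$$\lim_{t\to\infty}t^{8/3}\,\mathbb P(|\xi|>t)=0.\tag{2.2}$$

**Theorem 2.2.** *Let $x_t=A_0z_t$ and assume Conditions 1–4.*

*(i) If (2.2) holds, then $\rho(\widehat\Sigma_\tau)\to r$ in probability.*

*(ii) If (2.2) fails, then $\limsup_{T\to\infty}\mathbb P\{\rho(\widehat\Sigma_\tau)>R\}>0$ for every $R<\infty$.*

In particular, the finite variance theorem for the spectral radius of an i.i.d. matrix does not extend to autocovariance matrices.

### 2.4. Estimation of the limiting radius

The radius $r$ depends on the unknown $\Sigma_0$. It can be estimated without further assumptions.

**Proposition 2.1.** *Under the assumptions of Theorem 2.2(i), $\hat r^2=T^{-1}\mathrm{Tr}(\widehat\Sigma_0^2)$ converges to $r^2$ in probability. Hence $\rho(\widehat\Sigma_\tau)/\hat r\to1$ in probability.*

A circle of radius $\hat r$ is therefore a valid asymptotic reference in an eigenvalue plot, even for some white noises without a third moment.

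## 3. Proofs

The letters $C$ and $\kappa$ denote large and small positive constants that may change from line to line. We write $\Gamma=A_0^*A_0$.

### 3.1. Proof of Theorem 2.1

We use Girko's Hermitization in the form of Lemma 4.3 of Bordenave and Chafaï (2012). It requires two properties for almost every $\lambda$. First, the singular value distribution of $\lambda-\widehat\Sigma_\tau$ converges in probability to $\nu_\lambda$. Second, $\log s$ is uniformly integrable in probability for these distributions. The conclusion is that the eigenvalue distribution converges in probability to the measure satisfying (2.1).

**Proposition 3.1.** *For every $\lambda$, the singular value distribution of $\lambda-\widehat\Sigma_\tau$ converges weakly in probability to $\nu_\lambda$.*

*Proof.* This is a standard truncation argument; compare Bhattacharjee and Bose (2016). Given $\epsilon>0$, take a bounded standardized function $\xi'$ of $\xi$ with $\mathbb E|\xi-\xi'|^2\le\epsilon^2$. Take $q$ with $\sum_{l>q}\sup_p\|A_l\|\le\epsilon$. Let $Z'=(z_1',\dots,z_T')$ be the transformed innovations, and set
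$$X'=\sum_{l\le q}A_lZ'P^l,\qquad Y'=X'P^{-\tau}X'^*/T.$$
Then $\mathbb E\|X-X'\|_F^2\le C\epsilon^2T^2+O(T)$, so the nuclear norm of $\widehat\Sigma_\tau-Y'$ has mean at most $C\epsilon T+o(T)$. By Mirsky's inequality, the singular value distributions of $\lambda-\widehat\Sigma_\tau$ and $\lambda-Y'$ are at expected Wasserstein distance at most $C\epsilon+o(1)$.

View $Z'$ as the off-diagonal block of a Wigner matrix of order $p+T$. A Wigner matrix whose entries have all moments is almost surely asymptotically free from bounded deterministic matrices that converge in $*$-distribution (Anderson, Guionnet and Zeitouni, 2010, Theorem 5.4.5). Thus $Y'$ converges in $*$-distribution to the version of $\mathsf y_\tau$ with the sum cut at $q$. That operator is within $C\epsilon$ of $\mathsf y_\tau$ in norm. Let $\epsilon\to0$. ∎

The main work is the following estimate, proved in Appendix B.

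**Proposition 3.2.** *For almost every $\lambda$ and every $\delta>0$ there is $\eta\in(0,1)$ such that*
$$\mathbb P\Big\{\sum_{i=1}^p\log_+\frac{\eta}{\sigma_i(\lambda-\widehat\Sigma_\tau)}\le\delta T\Big\}\to1.$$

Since $|\log s|\le2\log(\eta/s)$ for $s\le\eta^2$, this gives uniform integrability at zero. Uniform integrability at infinity follows from $p^{-1}\sum_i\sigma_i(\widehat\Sigma_\tau)\le\|X\|_F^2/(pT)=O_P(1)$. Theorem 2.1 follows. ∎

### 3.2. Proof of Corollary 2.1

Work in the algebra compressed by $1-\mathsf e$. There $\mathsf w=\mathsf x^*\mathsf x$ has distribution $\underline F$, and $(\mathsf u^*)^\tau$ is a Haar unitary. They are free, because $W$ is unitarily invariant when $\xi$ is standard complex Gaussian.

By Theorem 4.4 of Haagerup and Larsen (2000), the Brown measure $\mu'$ of $(\mathsf u^*)^\tau\mathsf w$ is rotation invariant. Its support has outer radius $(\int x^2d\underline F)^{1/2}=r$, and its mass at zero is $\underline F\{0\}$. For $\underline F\{0\}<t\le1$, it gives mass $t$ to the disc of squared radius $1/S(t-1)$, where $S$ is the $S$-transform of $\mathsf w^2$. For $t=1-g(v)$, the definition of the $S$-transform gives $1/S(t-1)=vg(v)/\{1-g(v)\}$.

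Finally, the products $\mathsf a\mathsf b$ and $\mathsf b\mathsf a$ have the same Brown measure in the full algebra. The trace of $\mathsf e$ is $c/(1+c)$, so $c\mu_\tau=\mu'$ away from zero. ∎

### 3.3. Proof of Theorem 2.2(i)

Corollary 2.1 gives the lower bound, so only the upper bound is needed. List the time indices by residue class modulo $\tau$. Then $\widehat\Sigma_\tau$ has the same law as
$$Y=\frac1T\sum_{t\in\mathcal T}x_tx_{t-1}^*=\frac1TXJX^*.$$
Here $\mathcal T\subset\{2,\dots,T\}$ has $T-\tau$ elements, $\|J\|\le1$, and $J-P^*$ has rank $\tau$. Expansion in principal minors gives
$$f(\zeta):=\det(I+\zeta Y)=1+\sum_{k\ge1}f_k\zeta^k,\qquad f_k=T^{-k}\sum_{S\subset\mathcal T,\,|S|=k}F_S,\tag{3.1}$$
where $F_S=\det(x_{s-1}^*x_t)_{s,t\in S}$.

Suppose $S$ consists of $j$ maximal runs of consecutive integers. Its *interior* $S^\circ=S\cap(S-1)$ has $k-j$ elements. Its set of *ends* $\partial S=S\,\triangle\,(S-1)$ has $2j$ elements and determines $S$. At most $T^j/j!$ sets have a prescribed sequence of $j$ run lengths, and $\binom{k-1}{j-1}$ such sequences have sum $k$.

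The determinant $F_S$ is linear or conjugate linear in $z_u$ for $u\in\partial S$. It is linear in the matrix $z_uz_u^*$ for $u\in S^\circ$. By Lemma A.3, for any values of the interior vectors,
$$\mathbb E\big(|F_S|^2\mid z_u,\,u\in S^\circ\big)\le j!\,\mathrm{Tr}^j(\Sigma_0^2)\prod_{u\in S^\circ}\|x_u\|^4.\tag{3.2}$$

Let $\xi^G$ be a Gaussian variable whose real and imaginary parts have the same means and covariances as those of $\xi$. Let $z^G$ have i.i.d. coordinates with this law.

**Step 1. A bound for all coefficients.** Put $\ell=T^{3/4}$ and
$$m_\ell=\mathbb E|\xi|^21_{\{|\xi|\le\ell\}},\qquad d_{iu}=|z_{iu}|^21_{\{|z_{iu}|\le\ell\}}-m_\ell.$$
By (2.2), the event $\Omega$ that no entry of $z_1,\dots,z_T$ exceeds $\ell$ in modulus has probability tending to one. Also $\mathbb Ed_{iu}^2=o(\ell^{4/3})=o(T)$, so that
$$\epsilon:=T^{-2}p\,\|A_0\|^4(1+\mathbb Ed_{11}^2)\to0.$$
On $\Omega$,
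$$z_uz_u^*=(m_\ell I+O_u)+\mathrm{diag}(d_{1u},\dots,d_{pu}),\tag{3.3}$$
where $O_u$ is the off-diagonal part of $z_uz_u^*$.

For $Q\subset S^\circ$, define $F_{S,Q}$ by substituting the second summand of (3.3) for $z_uz_u^*$ when $u\in Q$, and the first when $u\in S^\circ\setminus Q$. The ends are not truncated. Put $\tilde f_k=T^{-k}\sum_{|S|=k}\sum_QF_{S,Q}$ and $\tilde f=1+\sum_k\tilde f_k\zeta^k$. Then $\tilde f=f$ on $\Omega$. Since every $S$ has ends, $\mathbb E\tilde f(\zeta)=1$.

Let $a=\mathrm{Tr}(\Sigma_0^2)/T$ and $b=\mathbb E\|A_0z^G\|^4/T^2$, so that $a+b\to r^2$. We claim that
$$\mathbb E|F_{S,Q}|^2\le j!\,(aT)^j(\epsilon T^2)^{|Q|}(bT^2)^{k-j-|Q|}.\tag{3.4}$$
For $u\in Q$, the $d_{iu}$ are orthogonal. The second moment is therefore $\mathbb Ed_{11}^2$ times a sum of $p$ second moments, in which $z_u$ is a coordinate vector.

For $u\in S^\circ\setminus Q$, the contributions of $I$ and $O_u$ are orthogonal, so replacing $m_\ell$ by $1$ can only increase the second moment. Replacing $z_u$ by a copy of $z^G$ then leaves it unchanged. Restoring the centered diagonal of $z^Gz^{G*}$ adds an orthogonal term and increases it again. Now (3.2) gives (3.4).

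Let $\mathcal L_u$ be the space of sums $\sum_ih_i(z_{iu})$ of centered square integrable functions. As a function of $z_u$, the variable $F_{S,Q}$ lies in $\mathcal L_u$ if $u\in\partial S\cup Q$, and is orthogonal to $\mathcal L_u$ otherwise. Thus terms with different sets $\Lambda=\partial S\cup Q$ are orthogonal. For a given $\Lambda$, the pair $(S,Q)$ is determined by $Q\subset\Lambda$, and $|\Lambda|\le2k$. The Cauchy–Schwarz inequality with weights $\epsilon^{|Q|/2}$ yields
$$\begin{aligned}\mathbb E|\tilde f_k|^2&\le(1+\sqrt\epsilon)^{2k}\,T^{-2k}\sum_{S,Q}\epsilon^{-|Q|/2}\,\mathbb E|F_{S,Q}|^2\\&\le(1+\sqrt\epsilon)^{2k}\sum_{j=1}^k\binom{k-1}{j-1}a^j(b+\sqrt\epsilon)^{k-j}\le\{r^2+o(1)\}^k,\end{aligned}\tag{3.5}$$
where the $o(1)$ does not depend on $k$. Hence $\mathbb E\sup_{|\zeta|\le\beta}|\tilde f|^2$ is bounded for each $\beta<1/r$. By Montel's theorem, $f$ is tight as a random analytic function on the disc $\mathbb D=\{|\zeta|<1/r\}$. Every subsequential limit $f_\infty$ satisfies $\mathbb Ef_\infty(\zeta)=1$ on $\mathbb D$.

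**Step 2. Reduction to Gaussian innovations.** Fix $k$. Define $\bar f_k$ by substituting $I$ for every interior matrix $z_uz_u^*$ in (3.1). We show that $\tilde f_k-\bar f_k\to0$ in $L^2$.

By the calculation in (3.5), the terms with $Q\ne\emptyset$ have total second moment $O(\sqrt\epsilon)$. Next consider a term with $Q=\emptyset$ that contains $m\ge1$ factors $O_u$. For any matrix $M$ and an independent copy $z_u'$ of $z_u$,
$$\mathbb E|\mathrm{Tr}(MO_u)|^2\le2\|M\|_F^2=2\,\mathbb E|\mathrm{Tr}(Mz_uz_u'^*)|^2.$$
So each $O_u$ may be treated as a further pair of ends. By Jensen's inequality, each factor $I$ may be replaced by an independent copy of $z^Gz^{G*}$. Lemma A.3 then bounds the second moment by $O(T^{j+m}T^{2(k-j-m)})$. Different sets $S$ give orthogonal terms, so the total contribution is $O(1/T)$. Since $m_\ell\to1$, the assertion follows.

The vector $(\bar f_1,\dots,\bar f_k)$ is a polynomial of degree at most $2k$, and is real affine in each $z_{it}$. Let $\iota_{it}$ be the squared $L^2$ norm of the part that contains $z_{it}$. Only $O(T^{j-1})$ sets with $j$ runs have a given end. Hence $\max\iota_{it}=O(1/T)$, while $\sum\iota_{it}=O(1)$.

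We now use the replacement argument of Mossel, O'Donnell and Oleszkiewicz (2010). By (2.2), $\mathbb E|\xi|^{5/2}<\infty$. Hypercontractivity therefore makes the $L^{5/2}$ and $L^2$ norms of such polynomials comparable. Replace the entries one at a time by copies of $\xi^G$. For a test function with three bounded derivatives, the Taylor terms up to order two agree, and the total error is $O(\sum\iota_{it}^{5/4})\to0$.

Thus the subsequential limits of $f$ are the same as for Gaussian innovations. We assume such innovations in the last step.

**Step 3. The limit has no zeros.** For $k\ge2$ we have $Y^{k-1}=T^{-1}X(JW)^{k-2}JX^*$. The Gaussian Poincaré inequality gives
$$\mathrm{Var}\,\mathrm{Tr}(Y^k)\le\frac{Ck^2}{T^2}\,\mathbb E\big(\|X\|^2\|Y^{k-1}\|_F^2\big)\le Ck^2\,\mathbb E\Big(\|W\|^3\,\frac1T\|(JW)^{k-2}\|_F^2\Big).$$
The norm $\|W\|$ has bounded moments, and exceeds a fixed constant with exponentially small probability. As in Sections 3.1 and 3.2, $T^{-1}\|(JW)^m\|_F^2$ converges to the squared $L^2$ norm of $(\mathsf u^*\mathsf w)^m$. This equals $r^{2m}$, because the conjugates of $\mathsf w$ by distinct powers of $\mathsf u$ are free. Therefore
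$$\limsup_{T\to\infty}\mathrm{Var}\,\mathrm{Tr}(Y^k)\le Ck^2r^{2k},\qquad k\ge2,$$
with $C$ independent of $k$.

Near zero, $\log f_\infty(\zeta)=\sum_k(-1)^{k-1}\gamma_k\zeta^k/k$, where $\gamma_k$ is the limit in law of $\mathrm{Tr}(Y^k)$. Let $f_\infty^\dagger$ be an independent copy, with coefficients $\gamma_k^\dagger$. Fatou's lemma gives $\mathbb E|\gamma_k-\gamma_k^\dagger|^2\le Ck^2r^{2k}$ for $k\ge2$. The series for $\log f_\infty-\log f_\infty^\dagger$ thus converges on all of $\mathbb D$, and the two functions have the same zeros almost surely.

Conditionally on $f_\infty^\dagger$, each of its zeros is then almost surely a zero of $f_\infty$. This contradicts $\mathbb Ef_\infty(\zeta)=1$ unless there are no zeros. Consequently, for every $\beta<1/r$, the probability that $f$ vanishes somewhere in $|\zeta|\le\beta$ tends to zero. Equivalently, $\mathbb P\{\rho(Y)\ge1/\beta\}\to0$. ∎

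### 3.4. Proof of Theorem 2.2(ii)

We keep the notation (3.1). We show that, with probability bounded away from zero, $f_2$ is too large for $f$ to be free of zeros in a small disc.

**Step 1. Choice of scales.** Let $G(t)=\mathbb P(|\xi|>t)$ and $h_n=2^{8n/3}G(2^n)$ for $n\in\mathbb Z$. Since $\limsup_{n\to\infty}h_n>0$, there are arbitrarily large $n$ with $h_m\le Ch_n$ for all $m\le n$. Replace such an $n$ by a maximizer of $4^mG(2^m)$ over $m\ge n$. A maximizer exists because $t^2G(t)\to0$, and it has the same property. With $\ell=2^{n+1}$ and $\pi_\ell=G(\ell/2)$, we obtain a sequence $\ell\to\infty$ along which
$$G(\ell)\le\pi_\ell/4,\qquad G(t)\le C\pi_\ell(\ell/t)^{8/3}\quad(0<t\le\ell).\tag{3.6}$$
Moreover $\pi_\ell\ell^{8/3}\ge\kappa$ and $\alpha:=\pi_\ell\ell^2\to0$.

Fix a small $\delta>0$ and set
$$T=\lfloor(\delta/\pi_\ell)^{1/2}\rfloor,\qquad\theta=\ell^2T^{-3/2},\qquad\beta^2=\delta^{-1/4}/\theta.$$
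Then $\theta\ge\kappa\delta^{-3/4}$ and $\beta^2\le C\delta^{1/2}$. In this proof $C$ and $\kappa$ do not depend on $\delta$, and limits are taken as $\ell\to\infty$ with $\delta$ fixed. As before, $\Omega$ is the event that no entry exceeds $\ell$.

**Step 2. An upper bound for $f$.** Let $D_u=T^{-1}\sum_i|z_{iu}|^21_{\{|z_{iu}|\le\ell\}}$. By (3.6), $\mathbb ED_u^2\le C(1+\delta\theta^2)$, so
$$\beta^4\,\mathbb ED_u^2\le C\delta^{1/2}.\tag{3.7}$$
Call the time $u$ *large* if $D_u>4c$. For an interval $I$ of times, possibly empty, let
$$V_I=C_1\beta\prod_{u\in I}(C_1\beta D_u),$$
where the constant $C_1$ is chosen below. Call $I$ *admissible* if no entry of $z_u$, $u\in I$, exceeds $\ell$, and either $I$ contains at most one large time or $V_I\le\sqrt T$. Define $\check f=\sum_k\check f_k\zeta^k$ by keeping $F_S$ in (3.1) only when the interior of every run of $S$ is admissible.

Each modified $F_S$ depends on at most $2k$ innovation vectors, and has conditional mean zero in each end. Its Hoeffding components are therefore indexed by sets $\Lambda\supset\partial S$ with $|\Lambda|\le2k$. A given $\Lambda$ occurs for at most $4^k$ sets $S$. So the second moment of the sum is at most $4^k$ times the sum of the second moments. By (3.2), for $C_1$ depending only on $c$ and $\sup_p\|A_0\|$,
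$$\sum_{k\ge0}(2\beta)^{2k}\,\mathbb E|\check f_k|^2\le\sum_{j\ge0}\Theta^j,\qquad\Theta=\sum_{m\ge0}\mathbb E\big(V_{[m]}^2;\ [m]\text{ admissible}\big),\tag{3.8}$$
where $[m]=\{1,\dots,m\}$.

By (3.7), configurations with at most one large time contribute at most $C\delta^{1/2}$ to $\Theta$ when $\delta$ is small. The others contribute at most
$$\Xi=T^{1/3}\sum_{m\ge2}\mathbb E\big(V_{[m]}^{4/3};\ [m]\text{ contains at least two large times}\big).$$
By Markov's inequality, $\Xi$ also bounds the probability that $\Omega$ occurs and some interval in $[T]$ is not admissible.

We show that $\Xi\to0$. Split the range of $|\xi|$ at $\ell\alpha^{3/2}$, using $\mathbb E|\xi|^2=1$ below this level and (3.6) above it. This gives
$$\mathbb E|\xi|^{8/3}1_{\{|\xi|\le\ell\}}\le C\alpha\ell^{2/3}\log(1/\alpha).$$
At a large time, $D_u\le2(D_u-\mathbb ED_u)$. Also $\ell\asymp\alpha^{1/2}T$ and $\beta^{4/3}\asymp\alpha^{-2/3}T^{-1/3}$. The von Bahr–Esseen inequality therefore yields
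$$\chi:=(C_1\beta)^{4/3}\,\mathbb E(D_u^{4/3};\,D_u>4c)=O\{\alpha^{2/3}\log(1/\alpha)\}.$$
It follows that, for small $\delta$,
$$\Xi\le T^{1/3}(C_1\beta)^{4/3}\chi^2\sum_{m\ge2}\binom m2\{(4cC_1\beta)^{4/3}+\chi\}^{m-2}=O\{\alpha^{2/3}\log^2(1/\alpha)\}\to0.$$
Thus $\Theta\le1/2$ eventually, and (3.8) gives $\mathbb E\sup_{|\zeta|\le\beta}|\check f|^2\le3$. Hence
$$\mathbb P\Big(\Omega,\ \sup_{|\zeta|\le\beta}|f|>1/\delta\Big)\le3\delta^2+o(1).\tag{3.9}$$

**Step 3. A lower bound for $f_2$.** Take $u$ with $u-1,\dots,u+2\in\mathcal T$. This excludes only boundedly many times. Let $E_u$ be the event that $\max_i|z_{iu}|\in(\ell/2,\ell]$ and $\|x_u\|\ge\kappa\ell$. At least $\kappa p$ columns of $A_0$ have norm at least $\kappa$. Apart from any one specified coordinate, $z_u$ contributes $O_P(\sqrt T)=o_P(\ell)$ to $x_u$. By (3.6), $\mathbb P(E_u)\ge\kappa p\pi_\ell\ge\kappa\delta/T$.

Condition on a value of $z_u$ in $E_u$. Take independent copies of $z_{u-1}$ and $z_{u+1}$, and form the mixed second difference of $T^2f_2$ in these two vectors. Only the four sets $\{s,t\}$ with $s\in\{u-1,u\}$ and $t\in\{u+1,u+2\}$ contribute.

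The set $\{u,u+1\}$ gives
$$-\|x_u\|^2\,(z_{u-1}-z_{u-1}')^*A_0^*\Pi A_0\,(z_{u+1}-z_{u+1}'),$$
where $\Pi$ projects onto $x_u^\perp$ and $\|A_0^*\Pi A_0\|_F\ge\kappa\sqrt T$. By the Khintchine–Kahane inequality, the $L^1$ and $L^2$ norms of this bilinear form are comparable. By the Paley–Zygmund inequality, its modulus exceeds $\kappa\sqrt T\|x_u\|^2$ with probability at least $\kappa$. The other three sets have conditional $L^2$ norms $O(\sqrt T\|x_u\|+T)$, which is of smaller order.

The mixed difference is a signed sum of four variables, each with the conditional law of $T^2f_2$. Therefore $\mathbb P(|f_2|\ge\kappa\theta\mid z_u)\ge\kappa$ on $E_u$. Requiring that no other innovation vector has an entry above $\ell/2$ costs at most $pT\pi_\ell\le C\delta$ in conditional probability. It also makes the events for different $u$ disjoint. For small $\delta$ we conclude that
$$\mathbb P(\Omega,\ |f_2|\ge\kappa\theta)\ge\kappa\delta.\tag{3.10}$$

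**Step 4. Conclusion.** By (3.9) and (3.10), with probability at least $\kappa\delta/2$ we have both
$$\sup_{|\zeta|\le\beta}|f|\le1/\delta\qquad\text{and}\qquad|f_2|\beta^2\ge\kappa\delta^{-1/4}.$$
Suppose that $f$ had no zero in $|\zeta|<\beta$. Then $\log f(\beta\zeta)$ would be analytic in the unit disc, vanish at zero, and have real part at most $\log(1/\delta)$. By Carathéodory's inequality, its Taylor coefficients would be bounded by $2\log(1/\delta)$. This would give
$$|f_2|\beta^2\le2\log(1/\delta)+2\log^2(1/\delta),$$
which is impossible for small $\delta$. Hence $\rho(Y)\ge1/\beta\ge\kappa\delta^{-1/4}$ on this event. Given $R$, choose $\delta$ so small that $\kappa\delta^{-1/4}>R$. ∎

### 3.5. Proof of Proposition 2.1

Write
$$\hat r^2=T^{-3}\sum_t\|x_t\|^4+T^{-3}\sum_{s\ne t}|x_s^*x_t|^2.$$
By (3.3), $\|x_t\|^2$ agrees on $\Omega$ with a variable of mean $m_\ell\mathrm{Tr}(\Sigma_0)$ and variance $o(T^2)$. The first sum therefore tends to $c^2s_1^2$ in probability.

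For bounded $\xi$ we have $\hat r^2=T^{-1}\mathrm{Tr}(W^2)\to r^2$, so the second sum tends to $cs_2$. In general, replacing $\xi$ by a bounded standardized $\xi'$ changes the square root of the second sum by at most $C(\mathbb E|\xi-\xi'|^2)^{1/2}$ in $L^2$. Its limit is thus $cs_2$ in all cases. ∎

## Appendix A. Technical lemmas

**Lemma A.1.** *Let $z\in\mathbb C^p$ have i.i.d. coordinates distributed as $\xi$. There are $\kappa_0,q_0>0$ such that the following hold for all $w\in\mathbb C^p$ and $a\in\mathbb C$.*

*(i) $\mathbb P(|w^*z-a|\ge\kappa_0\|w\|_\infty)\ge q_0$.*

*(ii) If $m$ coordinates of $w$ have modulus at least $\omega$, then $\mathbb P(|w^*z-a|<\kappa_0\omega)\le Cm^{-1/2}$.*

*(iii) Let $\mathcal V$ be a subspace of a complex Euclidean space, of dimension $d\ge p^{0.99}+1$, and let $v_0$ be a fixed vector. Let $G:\mathcal V\to\mathbb C^p$ be linear with $\|Gv\|\ge\sigma\|v\|$, where $\sigma>0$. With probability at least $1-C\exp(-p^{0.01})$, some unit $v\in\mathcal V$ satisfies $|v^*v_0+(Gv)^*z|\ge\sigma\sqrt d/3$.*

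*Proof.* Since $\xi$ is not constant, we can choose $\kappa_0,q_0$ with $\sup_a\mathbb P(|\xi-a|\le2\kappa_0)\le1-2q_0$. Conditioning on all but one coordinate gives (i).

For each of the $m$ coordinates in (ii), either the real or the imaginary part of $\bar w_i\xi$ gives mass at most $1-q_0$ to every interval of length $2\kappa_0\omega$. The same choice works for at least $m/2$ coordinates. The Kolmogorov–Rogozin inequality (Rogozin, 1961) then gives (ii).

For (iii), let $\mathcal W=G(\mathcal V\cap v_0^\perp)$. Proposition 5.1 of Tao and Vu (2010) applies to any fixed subspace $\mathcal W$ of dimension at least $p^{0.99}$. It states that the projection of $z$ on $\mathcal W$ has norm at least $\frac12\sqrt{\dim\mathcal W}$, except with probability $O(\exp(-p^{0.01}))$. Choose a unit $v\in\mathcal V\cap v_0^\perp$ with $Gv$ parallel to this projection. ∎

For a matrix $M$ with $N$ columns and at least $N$ rows, put
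$$\Delta_k(M)=\sum_{i\le N-k}\log\sigma_i(M).$$

**Lemma A.2.** *Let $M$ have $N$ columns and more than $N$ rows. Let $(u_i)$ and $(v_i)$ be orthonormal bases of left and right singular vectors, and let*
$$M'=\begin{pmatrix}M&\mathbf c\\ \mathbf r^*&0\end{pmatrix}.$$
*Let $u$ be a unit vector in $\mathrm{span}\{u_i:i>N-k\}$. Then*
$$\Delta_{k+1}(M')\ge\Delta_k(M),\qquad\Delta_k(M')\ge\Delta_k(M)+\log|u^*\mathbf c|,\tag{A.1}$$
*and these bounds also hold without the new row. If $v$ is a unit vector in $\mathrm{span}\{v_i:i>N-k\}$ and $u^*Mv=0$, then*
$$\Delta_{k-1}(M')\ge\Delta_k(M)+\log|u^*\mathbf c|+\log|\mathbf r^*v|.\tag{A.2}$$

*Proof.* The product of the $m$ largest singular values is at least the modulus of the determinant of any $m\times m$ compression. Compress $M'$ on the left to $u_1,\dots,u_{N-k},u$ and the new row. Compress it on the right to $v_1,\dots,v_{N-k},v$ and the new column. With $D=\mathrm{diag}(\sigma_1,\dots,\sigma_{N-k})$, the result is
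$$\begin{pmatrix}D&0&*\\0&0&u^*\mathbf c\\ *&\mathbf r^*v&0\end{pmatrix}.$$
Its determinant gives (A.2). Omitting $v$ and the new row gives the second bound in (A.1). The block $D$ alone gives the first. ∎

**Lemma A.3.** *Let $X_0$ be a fixed matrix with columns $v_1,\dots,v_m\in\mathbb C^p$. Let $Z_+$ and $Z_-$ be independent $p\times j$ matrices with i.i.d. entries distributed as $\xi$. Then*
$$\mathbb E\big|\det\{(X_0,A_0Z_-)^*(X_0,A_0Z_+)\}\big|^2\le j!\,\mathrm{Tr}^j(\Gamma^2)\prod_{i=1}^m\|v_i\|^4.$$

*Proof.* Let $\Pi$ project onto the orthogonal complement of the $v_i$, and let $M=A_0^*\Pi A_0$. The determinant equals $\det(X_0^*X_0)\det(Z_-^*MZ_+)$. The first factor is at most $\prod_i\|v_i\|^2$ by Hadamard's inequality.

Distinct $j\times j$ minors of $Z_\pm$ are orthogonal, and each has second moment $j!$. By the Cauchy–Binet formula, the second factor has second moment
$$j!^2\sum_{i_1<\dots<i_j}\sigma_{i_1}^2(M)\cdots\sigma_{i_j}^2(M)\le j!\,\|M\|_F^{2j}.$$
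Finally $0\le M\le\Gamma$, so $\|M\|_F^2\le\mathrm{Tr}(\Gamma^2)$. ∎

## Appendix B. Proof of Proposition 3.2

Let $Y_t=T^{-1}\sum_{s=\tau+1}^tx_sx_{s-\tau}^*$. If $t/T\to1-\epsilon$, then Proposition 3.1, applied with sample size $t$, gives a limiting singular value distribution for $\lambda-Y_t$. By (2.1), it has no atom at zero for almost every $\lambda$. Fix $\lambda\ne0$ for which this holds for all rational $\epsilon\in(0,1/4)$, and fix such an $\epsilon$. Constants may depend on $\lambda$ but not on $\epsilon$.

Put $y_t=\sum_lB_lz_{t-l}$ and $\mathcal F_t=\sigma(z_s:s\le t)$. Then $x_t=A_0y_t$, and $y_t-z_t$ is $\mathcal F_{t-1}$-measurable. Define
$$\mathcal E_t=\Big\{\sum_{s=1}^t\|y_s\|^2\le KT^2\Big\}.$$
By the law of large numbers in $L^1$ and Condition 2, $\mathbb P(\mathcal E_T)\to1$ for a suitable constant $K\ge1$.

Write $t'=\min(t,T-\tau)$ and
$$U_t=\frac{(y_{\tau+1},\dots,y_t)}{\sqrt T},\qquad V_t=\frac{(y_1,\dots,y_{t'})}{\sqrt T},\qquad L_t=\begin{pmatrix}\lambda I_p&A_0U_t\\V_t^*A_0^*&E_t\end{pmatrix}.$$
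Here $E_t$ is the $t'\times(t-\tau)$ matrix with ones on the main diagonal and zeros elsewhere. The matrix $L_t$ is $\mathcal F_t$-measurable and has $N_t=p+t-\tau$ columns. It has more rows than columns when $t<T$. The matrix $L_T$ is square, and the Schur complement of its lower right block is $\lambda-\widehat\Sigma_\tau$.

For a vector $(v,b)$ with $v\in\mathbb C^p$, we always write $w=A_0^*v$. Then
$$\begin{aligned}L_t(v,b)&=(\lambda v+A_0U_tb,\ V_t^*w+E_tb),\\ L_t^*(v,b)&=(\bar\lambda v+A_0V_tb,\ U_t^*w+E_t^*b).\end{aligned}\tag{B.1}$$
We pass from $L_t$ to $L_{t+1}$ by adding a column $\mathbf c$ and, if $t<T-\tau$, a row $\mathbf r^*$, as in Lemma A.2. The inner product of $(v,b)$ with either $\mathbf c$ or $\mathbf r$ has the form
$$(v,b)^*v_0+T^{-1/2}w^*z_{t+1},\tag{B.2}$$
with an $\mathcal F_t$-measurable vector $v_0$.

**Step 1. Left null vectors are spread.** Let
$$m=\lceil\log T\rceil,\qquad h=\lceil\log^3T\rceil,\qquad\omega=\exp(-\log^5T).$$
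Let $\mathcal G_t\in\mathcal F_t$ be the event that $\mathcal E_t$ holds and that, for every unit $(v,b)$ in the kernel of $L_t^*$, at least $m$ coordinates of $w$ have modulus at least $\omega$. We claim that
$$\mathbb P(\mathcal G_t\text{ holds for all }T/2\le t<T)\to1.\tag{B.3}$$

Fix $t$ and a set $I$ of $m$ coordinates. Put $n=t-\tau-h$ and
$$R=-\bar\lambda\sqrt T\,I_p+T^{-1/2}\sum_{s=1}^{n-\tau}\Gamma y_sy_{s+\tau}^*,\qquad\mathcal H=R(\mathbb C^I)+\mathrm{span}\{\Gamma y_s:n-\tau<s\le n\}.$$
Both are $\mathcal F_n$-measurable, and $\dim\mathcal H\le m+\tau$. Consider two properties.

(a) Each $\Gamma y_s$ with $n<s\le t'$ is at distance at least $1$ from the span of $\mathcal H$ and $\Gamma y_{n+1},\dots,\Gamma y_{s-1}$.

(b) Among the restrictions to $I$ of $y_{t-h+1},\dots,y_t$, one can select $m$ vectors, each at distance at least $1/T$ from the span of those selected before it.

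By Conditions 2 and 3, $\Gamma$ has at least $\kappa p$ eigenvalues above $\kappa$. Apply Lemma A.1(iii) conditionally on $\mathcal F_{s-1}$, with $G=\Gamma$, on the part of their eigenspace orthogonal to the span in (a). This shows that (a) fails with probability at most $Ch\exp(-p^{0.01})$.

For (b), select greedily. As long as fewer than $m$ vectors have been selected, Lemma A.1(i) shows that the next one qualifies with conditional probability at least $q_0$. So (b) fails with probability at most $e^{-\kappa h}$.

There are $\exp\{O(\log^2T)\}$ pairs $(t,I)$. Hence, with probability tending to one, $\mathcal E_T$ holds and (a) and (b) hold for all pairs.

On this event, suppose that a unit null vector of $L_t^*$ has $|w_i|<\omega$ outside some set $I$ of size $m$. By (B.1), $b_s=-T^{-1/2}y_{s+\tau}^*w$ for $s\le t-\tau$. Multiplying the first equation for $L_t^*$ by $A_0^*$ then gives
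$$\sum_{n-\tau<s\le t'}b_s\Gamma y_s=Rw.$$
Since $\|R\|\le T^2$, the vector $\sum_{s>n}b_s\Gamma y_s$ is within $T^3\omega$ of $\mathcal H$. Project the vectors $\Gamma y_s$, $n<s\le t'$, on $\mathcal H^\perp$. By (a), the singular values of the resulting matrix have product at least one. Each is at most $T^2$, so the smallest is at least $T^{-2(h+\tau)}$. Thus $|b_s|\le T^{3h}\omega$ for all $s>n$.

This bounds $|y_s^*w|$ by $T^{3h+1}\omega$ for $t-h<s\le t$. In the same way, the vectors selected in (b) form a matrix with smallest singular value at least $T^{-3m}$. It follows that $\|w\|\le T^{4h}\omega$. By (B.1) and $\lambda\ne0$, we get $\|b\|+\|v\|\le T^{5h}\omega\to0$, a contradiction. This proves (B.3).

**Step 2. Recovering most of the omitted singular values.** Put
$$k_0=\lfloor\epsilon T\rfloor,\quad k_1=\lceil T^{0.995}\rceil,\quad t_1=T-\tau-\lceil T^{0.998}\rceil,\quad t_0=t_1-k_0+k_1.$$
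For $t_0\le t<t_1$ let $k=k_0-(t-t_0)$. We show that on $\mathcal E_t$, with conditional probability at least $1-C\exp(-p^{0.01})$,
$$\Delta_{k-1}(L_{t+1})\ge\Delta_k(L_t)-C\log(T/k).\tag{B.4}$$
Let $\eta_k=\kappa_1k/T$ for a small constant $\kappa_1$. If $\sigma_{N_t-k+2}(L_t)\ge\eta_k$, then (A.1) gives
$$\Delta_{k-1}(L_{t+1})\ge\Delta_{k-2}(L_t)\ge\Delta_k(L_t)+2\log\eta_k,$$
and (B.4) holds.

Otherwise the last $k-1$ singular values are below $\eta_k$. Take two disjoint sets of $\lfloor(k-1)/2\rfloor$ of their indices. Let $\mathcal U$ be spanned by the left singular vectors of the first set, and $\mathcal V$ by the right singular vectors of the second. Then $\mathcal U\perp L_t\mathcal V$.

On $\mathcal E_t$, each of $U_t,V_t,U_t^*,V_t^*$ has norm at most $\gamma=(8KT/k)^{1/2}$ on a subspace of codimension at most $k/8$. Restrict $\mathcal U$ and $\mathcal V$ so that this bound applies to the two products in the relevant line of (B.1). In $\mathcal U$, also require $b_s=0$ for $s>t-\tau$. The restricted spaces have dimension at least $k/5$. Their unit vectors satisfy
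$$\|b\|\le\gamma\|w\|+\eta_k,\qquad|\lambda|\,\|v\|\le C\gamma\|b\|+\eta_k.$$
Hence $1\le C(\gamma^2\|w\|+\gamma\eta_k)$, and so $\|w\|\ge\kappa k/T$ if $\kappa_1$ is small.

By (B.2) and Lemma A.1(iii), with the stated probability there are unit vectors in $\mathcal U$ and $\mathcal V$ whose inner products with $\mathbf c$ and $\mathbf r$, respectively, have modulus at least $\kappa(k/T)^{3/2}$. No independence between $\mathbf c$ and $\mathbf r$ is needed. Now (A.2) gives (B.4).

Summing over $t$, with probability tending to one,
$$\Delta_{k_1}(L_{t_1})\ge\Delta_{k_0}(L_{t_0})-C\epsilon\log(1/\epsilon)\,T.\tag{B.5}$$

**Step 3. Recovering the rest.** Define an adapted process by $k(t_1)=k_1$ and the following rule for $t_1\le t<T-\tau$. Let $k(t+1)$ be the smallest nonnegative $k\in\{k(t)-1,k(t),k(t)+1\}$ such that
$$\Delta_k(L_{t+1})\ge\Delta_{k(t)}(L_t)+4\log\omega.$$
Such a $k$ exists by (A.1).

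Work on $\mathcal G_t$, conditionally on $\mathcal F_t$. Let $u$ be the last left singular vector of $L_t$, which lies in the kernel of $L_t^*$. By (B.2) and Lemma A.1(ii), $|u^*\mathbf c|\ge\omega^2$ except with probability $\delta_T=Cm^{-1/2}\to0$. When this bound holds, $k(t+1)\le k(t)$.

Suppose that $k(t)\ge1$. If $\sigma_{N_t-k(t)+1}(L_t)\ge T^{-2}$, the same event gives $k(t+1)=k(t)-1$ by (A.1). Otherwise the last right singular vector is mapped to a vector of norm below $T^{-2}$. Since $\|U_t\|,\|V_t\|\le\sqrt{KT}$, (B.1) shows that it has $\|w\|\ge\kappa/T$. By Lemma A.1(i), its inner product with $\mathbf r$ exceeds $\omega^2$ in modulus with probability at least $q_0$, and (A.2) applies. In both cases the process moves down with probability at least $q_0-\delta_T$.

For large $T$ it follows that, on $\mathcal G_t$,
$$\mathbb E\big(2^{k(t+1)}-1\mid\mathcal F_t\big)\le(1-q_0/4)\big(2^{k(t)}-1\big)+\delta_T.$$
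Iterate this inequality with the indicators of the events $\mathcal G_t$ inserted. The probability that they all hold and $k(T-\tau)\ge1$ is at most
$$(1-q_0/4)^{T^{0.998}}2^{k_1}+4\delta_T/q_0\to0.$$
In the final $\tau$ steps only columns are added. By (A.1), each lowers $\Delta_0$ by at most $2\log^5T$, except with probability $\delta_T$. The total loss in this step is $O(T^{0.998}\log^5T)=o(T)$. Together with (B.3) and (B.5), with probability tending to one,
$$\log|\det L_T|\ge\Delta_{k_0}(L_{t_0})-C\epsilon\log(1/\epsilon)\,T.\tag{B.6}$$

**Step 4. Conclusion.** The first $N_{t_0}$ rows of $L_{t_0}$ form the square matrix
$$\begin{pmatrix}I&A_0U_{t_0}\\0&I\end{pmatrix}\begin{pmatrix}\lambda-Y_{t_0}&0\\0&I\end{pmatrix}\begin{pmatrix}I&0\\V_{t_0-\tau}^*A_0^*&I\end{pmatrix}.$$
On $\mathcal E_T$, the inverses of the outer factors have squared Frobenius norm at most $CT$. So each outer factor has at most $k_0/4$ singular values below $\kappa\sqrt\epsilon$. By the choice of $\lambda$, with probability tending to one the middle factor has at most $k_0/4$ singular values below some positive constant depending on $\epsilon$. Thus there is $\eta=\eta(\epsilon,\lambda)\in(0,1)$ such that every singular value entering $\Delta_{k_0}(L_{t_0})$ is at least $\eta$.

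Let $d=T-t_0$, so that $0\le d-k_0=o(T)$. We obtain $L_{t_0}$ from $L_T$ by deleting $d$ columns and at most $d$ rows. Interlacing gives $\sigma_i(L_{t_0})\ge\sigma_{i+2d}(L_T)$. Also $\sigma_i(L_T)\le(CT/i)^{1/2}$ on $\mathcal E_T$. Therefore
$$\begin{aligned}\Delta_{k_0}(L_{t_0})&\ge\sum_{i>2d}\log\max\{\sigma_i(L_T),\eta\}+(d-k_0)\log\eta\\&\ge\sum_{i\ge1}\log\max\{\sigma_i(L_T),\eta\}-C\epsilon\log(1/\epsilon)\,T.\end{aligned}$$
Comparison with (B.6) shows that, with probability tending to one, $L_T$ is invertible and
$$\sum_i\log_+\frac\eta{\sigma_i(L_T)}\le C\epsilon\log(1/\epsilon)\,T.$$
The matrix $(\lambda-\widehat\Sigma_\tau)^{-1}$ is a block of $L_T^{-1}$, so the same bound holds for $\lambda-\widehat\Sigma_\tau$. Choosing $\epsilon$ with $C\epsilon\log(1/\epsilon)\le\delta$ proves the proposition. ∎
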